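\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Inv}{\mathrm{Inv}}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{hypo}{Hypothesis}
\newtheorem{remark}{Remark}

\title{A short proof of the d\'evissage theorem \\ for Poisson boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the d\'evissage theorem of Angst and Tardif, which describes the Poisson boundary of an equivariant diffusion having a convergent component. Once a harmonic function has been averaged over the group, that component can be replaced by its limit, and one inequality then removes the averaging. The argument covers groups and homogeneous spaces together, and uses no assumption on the boundary of the other component. We illustrate it with Brownian motion on warped products.
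\end{abstract}

\section{Introduction}\label{sec.intro}

The invariant sigma field of a Markov process, or Poisson boundary, records what can still be observed about a path after an arbitrarily long and unknown delay. Knowing it amounts to knowing all bounded harmonic functions, see \cite{Fur63,Bab06}. It is often easy to exhibit some invariant variables as limits along the path. The difficulty is to show that none has been missed.

\medskip
For random walks on Lie groups, this question has been studied since the works of Furstenberg \cite{Fur63}, Azencott \cite{Aze70} and Raugi \cite{Rau77}. Angst and Tardif \cite{AT16} answered it for diffusions whose symmetry group acts on only one factor of the state space, provided the motion in that factor converges. Their d\'evissage method recovers Bailleul's description \cite{Bai08} of the boundary of Dudley's diffusion, and has since been applied to kinetic and relativistic Brownian motions \cite{ABT15,AT20}. With $X$ a manifold, $G$ a connected Lie group, $K$ a compact subgroup, and the hypotheses recalled in Sect.~\ref{sec.hypo}, their results read as follows.

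\begin{theoA}[Group case, \cite{AT16}]
If a diffusion $(x_t,g_t)_{t\geq0}$ on $X\times G$ satisfies Hypotheses 1 to 4, and $g_\infty:=\lim_{t\to\infty}g_t$, then for every starting point $(x,g)$,
\[
\Inv((x_t,g_t)_{t\geq0})=\Inv((x_t)_{t\geq0})\vee\sigma(g_\infty)\quad\text{modulo }\Prob_{(x,g)}.
\]
\end{theoA}

\begin{theoB}[Homogeneous case, \cite{AT16}]
If a diffusion $(x_t,y_t)_{t\geq0}$ on $X\times G/K$ satisfies Hypothesis 5, and $y_\infty:=\lim_{t\to\infty}y_t$, then for every starting point $(x,y)$,
\[
\Inv((x_t,y_t)_{t\geq0})=\Inv((x_t)_{t\geq0})\vee\sigma(y_\infty)\quad\text{modulo }\Prob_{(x,y)}.
\]
\end{theoB}

The only earlier proof of these statements that we know of is the original one; a special case is also treated in \cite[Proposition 4.10]{Ang14}. That proof translates the whole path by $hg_\infty^{-1}$, $h\in G$, and obtains a family of variables, each measurable with respect to $\Inv((x_t)_{t\geq0})$ outside a null set depending on $h$. One must then choose jointly measurable versions, through a theorem on densities depending on a parameter, and control the null sets well enough to substitute $g_\infty$ for the parameter. Theorem B takes a further argument, with a measurable section of $G\to G/K$ and an integration over $K$.

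\medskip
The proof below needs none of these steps. If $H_\rho$ is a bounded harmonic function averaged over $G$ against a density $\rho$, the functions $H_\rho(x,\cdot)$, $x\in X$, are equicontinuous. Hence, almost surely,
\begin{equation}\label{eq.idea}
\lim_{t\to\infty}H_\rho(x_t,y_t)=\lim_{t\to\infty}H_\rho(x_t,y_\infty),
\end{equation}
and the right-hand side involves only $y_\infty$ and invariant functionals of $(x_t)_{t\geq0}$. A one-line inequality shows that an invariant variable orthogonal to all these limits is zero.

Convolution on the left is the classical way to produce left uniformly continuous harmonic functions on a group, see \cite{Bab06} or \cite[Sect.~1.1]{Bro15}. Using uniform continuity to identify a boundary is also an old idea \cite{Fur63,Aze70,Rau77}, and it appears for Dudley's diffusion in \cite{Bai08,BR10}. Angst and Tardif themselves use an approximate identity, and $H_\rho$ occurs in the last lines of their proof. Our contribution is to observe that, if one starts from $H_\rho$, then \eqref{eq.idea} and orthogonality replace the rest of their construction.

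\medskip
Sect.~\ref{sec.frame} fixes the setting and extracts from the hypotheses the three properties that we use. Sect.~\ref{sec.proof} proves Theorem \ref{theo.main}, which contains Theorems A and B, and deduces the corresponding formula for harmonic functions. Sect.~\ref{sec.appli} gives an example.

\section{The framework}\label{sec.frame}

\subsection{Geometric and probabilistic setting}\label{sec.back}

Manifolds and Lie groups are second countable. Let $X$ be a manifold, $G$ a Lie group with identity $e$ and right Haar measure $\mu$, and $Y=G/K$, where $K$ is a closed subgroup. The group case is $K=\{e\}$. The group acts on $E:=X\times Y$ by $h.(x,y):=(x,hy)$.

Let $z_t=(x_t,y_t)$ be the coordinate process on $\Omega:=C(\R^+,E)$, let $(\F_t)_{t\geq0}$ be its natural filtration, and let $(\Prob_z)_{z\in E}$ be a time-homogeneous Markov family on $\Omega$. As usual, it is called a diffusion with generator $\Op$ when each $\Prob_z$ is the unique solution, started at $z$, of the martingale problem for $\Op$ on $C_c^\infty(E)$.

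An event or a random variable is \emph{invariant} if it is unchanged by every shift $\omega\mapsto(\omega_{s+t})_{t\geq0}$, $s\geq0$. The invariant events form the sigma field $\Inv((z_t)_{t\geq0})$, and those lying in $\sigma(x_t,\,t\geq0)$ form $\Inv((x_t)_{t\geq0})$. We do not complete these sigma fields. Let $y_\infty$ be the limit of $y_t$ when it exists, and the coset $eK$ otherwise. This variable is invariant, so that
\[
\J:=\Inv((x_t)_{t\geq0})\vee\sigma(y_\infty)\ \subset\ \Inv((z_t)_{t\geq0}).
\]

A bounded Borel function $H$ on $E$ is \emph{harmonic} if $\E_z[H(z_t)]=H(z)$ for all $z$ and $t$. In that case $H(z_t)$ is a bounded martingale under any initial law. If $Z$ is bounded and invariant, the Markov property shows that $H(z):=\E_z[Z]$ is harmonic and that, under any initial law, $H(z_t)=\E[Z\mid\F_t]$. In particular,
\begin{equation}\label{eq.levy}
H(z_t)\longrightarrow Z\quad\text{in }L^1\text{ as }t\to\infty.
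\end{equation}

\subsection{Convergence, equivariance and regularity conditions}\label{sec.hypo}

We recall the assumptions of \cite{AT16}, with the same numbering. The first four concern a diffusion $(x_t,g_t)_{t\geq0}$ on $X\times G$ with generator $\Op$.

\begin{hypo}[D\'evissage]
The component $(x_t)_{t\geq0}$ is a diffusion. Its invariant sigma field is trivial, or is generated by a variable $\ell_\infty$ having a density on a separable measure space $(S,\mathcal G,\lambda)$.
\end{hypo}

\begin{hypo}[Convergence]
From every starting point, $g_t$ has almost surely a limit in $G$.
\end{hypo}

\begin{hypo}[Equivariance]
For smooth $f$ and $h\in G$, one has $\Op(f^h)=(\Op f)^h$, where $f^h(z):=f(h.z)$.
\end{hypo}

\begin{hypo}[Regularity]
Every bounded harmonic function is continuous.
\end{hypo}

The fifth concerns a diffusion on $X\times G/K$.

\begin{hypo}[Lifting]
There is a right $K$-equivariant diffusion $(\widetilde\Prob_{(x,g)})$ on $X\times G$, satisfying Hypotheses 1 to 4, such that the map $\Pi(x,g):=(x,gK)$, applied to paths, sends each $\widetilde\Prob_{(x,g)}$ to $\Prob_{(x,gK)}$.
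\end{hypo}

\subsection{Comments on the hypotheses}\label{sec.comments}

Our proof uses only the following properties of the Markov family on $X\times Y$.
\begin{itemize}
\item[(C)] For all $z$, we have $y_t\to y_\infty$, $\Prob_z$-almost surely.
\item[(E)] For all $z$ and $h$, the law of $(h.z_t)_{t\geq0}$ under $\Prob_z$ is $\Prob_{h.z}$.
\item[(R)] Every bounded harmonic function is continuous.
\end{itemize}

\begin{lemma}\label{lem.hypo}
Properties {\rm(C)}, {\rm(E)} and {\rm(R)} hold in the settings of Theorems A and B.
\end{lemma}

\begin{proof}
In Theorem A, (C) and (R) are Hypotheses 2 and 4. Property (E) is the usual translation of Hypothesis 3, as in \cite{AT16}: for $f\in C^\infty_c(E)$, the process
\[
f(h.z_t)-\int_0^t(\Op f)(h.z_s)\,ds=f^h(z_t)-\int_0^t\Op(f^h)(z_s)\,ds
\]
is a $\Prob_z$-martingale, so $(h.z_t)_{t\geq0}$ solves the martingale problem started at $h.z$.

In Theorem B, (C) and (E) pass to the quotient because $\Pi$ is continuous, onto, and commutes with the action of $G$. If $H$ is bounded and harmonic on $X\times Y$, then $H\circ\Pi$ is harmonic on $X\times G$, hence continuous. As $\Pi$ is open and onto, $H$ is continuous.
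\end{proof}

\section{Proof of the main result}\label{sec.proof}

By Lemma \ref{lem.hypo}, Theorems A and B are both contained in the next statement.

\begin{theo}\label{theo.main}
Assume {\rm(C)}, {\rm(E)} and {\rm(R)}. For every bounded invariant variable $Z$, there is a bounded $\J$-measurable variable $Z'$ such that $\Prob_z(Z=Z')=1$ for all $z\in E$. In particular, $\Inv((z_t)_{t\geq0})=\J$ modulo each $\Prob_z$.
\end{theo}

Throughout this section we assume (C), (E) and (R). To treat all starting points together, we fix a dense sequence $(a_n)_{n\geq1}$ in $E$ and work under $\Prob:=\sum_{n\geq1}2^{-n}\Prob_{a_n}$, with expectation $\E$.

\subsection{Averaging over the group}\label{sec.average}

Let $\rho$ be a continuous, compactly supported probability density on $(G,\mu)$. For a bounded harmonic function $H$, set
\[
H_\rho(x,y):=\int_G H(x,hy)\,\rho(h)\,\mu(dh).
\]

\begin{lemma}\label{lem.key}
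If $|H|\leq1$, there is a $\J$-measurable variable $W_\rho$, with $|W_\rho|\leq1$, such that $H_\rho(z_t)=\E[W_\rho\mid\F_t]$ for all $t\geq0$.
\end{lemma}

\begin{proof}
By (E) and Fubini's theorem, $H_\rho$ is harmonic, hence continuous by (R). Since $\mu$ is right invariant, for all $(x,y)\in E$ and $k\in G$,
\[
|H_\rho(x,ky)-H_\rho(x,y)|\leq\int_G|\rho(hk^{-1})-\rho(h)|\,\mu(dh).
\]
The bound does not depend on $x$, and tends to $0$ as $k\to e$. The map $k\mapsto ky$ from $G$ to $Y$ is open, so the family $(H_\rho(x,\cdot))_{x\in X}$ is equicontinuous at every point of $Y$. Define, for every $\omega\in\Omega$ and $y\in Y$,
\[
\Phi(\omega,y):=\limsup_{t\to\infty}H_\rho(x_t(\omega),y),
\qquad
W_\rho(\omega):=\Phi(\omega,y_\infty(\omega)).
\]
The function $\Phi$ is $\Inv((x_t)_{t\geq0})$-measurable in $\omega$ and, by equicontinuity, continuous in $y$. It is therefore jointly measurable,\footnote{For fixed $y$, the upper limit is shift invariant, and it is measurable because continuity allows one to take it along rational times. Moreover $\Phi(\omega,y)=\lim_n\Phi(\omega,p_n(y))$, where $p_n(y)$ is the first term of a fixed dense sequence of $Y$ within distance $1/n$ of $y$.} and $W_\rho$ is $\J$-measurable. By (C) and equicontinuity again,
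\[
H_\rho(x_t,y_t)-H_\rho(x_t,y_\infty)\longrightarrow0\quad\text{almost surely.}
\]
So the limit of the bounded continuous martingale $H_\rho(z_t)$ is $W_\rho$, which proves the lemma.
\end{proof}

\subsection{Removing the average}\label{sec.remove}

\begin{proof}[Proof of Theorem \ref{theo.main}]
Let $Z'$ be a bounded $\J$-measurable version of $\E[Z\mid\J]$. Then $U:=Z-Z'$ is bounded and invariant, and after scaling we may suppose that $|U|\leq1$. Apply Lemma \ref{lem.key} to $H(z):=\E_z[U]$. Since $\E[U\mid\J]=0$, we have $\E[UW_\rho]=0$, and thus
\[
\E\big[H(z_t)H_\rho(z_t)\big]=\E\big[H(z_t)W_\rho\big]=\E\big[(H(z_t)-U)W_\rho\big]\leq\E\big|H(z_t)-U\big|.
\]
Let $\rho$ run through a sequence of densities whose supports shrink to $e$. By (R), $H_\rho\to H$ pointwise, so dominated convergence gives
\[
\E\big[H(z_t)^2\big]\leq\E\big|H(z_t)-U\big|.
\]
Letting $t\to\infty$ and using \eqref{eq.levy}, we get $\E[U^2]=0$. The harmonic function $z\mapsto\E_z[U^2]$ therefore vanishes at every $a_n$, and by (R) it vanishes everywhere.
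\end{proof}

\subsection{Representation of harmonic functions}\label{sec.harm}

Theorems 1 and 2 of \cite{AT16} also express the result as a Poisson formula, with one boundary function for all starting points. This follows at once, because $Z'$ does not depend on $z$.

Call an event \emph{negligible} if it is null for every $\Prob_z$. A variable $\ell_\infty$ with values in a measurable space $S$ \emph{generates} $\Inv((x_t)_{t\geq0})$ if this sigma field and $\sigma(\ell_\infty)$ agree up to negligible events. A trivial boundary corresponds to a constant $\ell_\infty$.

\begin{coro}\label{coro.poisson}
Suppose that $\ell_\infty$ generates $\Inv((x_t)_{t\geq0})$. For every bounded harmonic function $H$, there is a bounded measurable function $\psi$ on $S\times Y$ such that
\[
H(z)=\E_z[\psi(\ell_\infty,y_\infty)]\quad\text{for all }z\in E.
\]
If the boundary of $(x_t)_{t\geq0}$ is trivial, this reads $H(z)=\E_z[\psi(y_\infty)]$.
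\end{coro}

\begin{proof}
The variable $Z:=\limsup_{t\to\infty}H(z_t)$ is bounded and invariant. By martingale convergence and Theorem \ref{theo.main}, $H(z)=\E_z[Z]=\E_z[Z']$ for all $z$. The events that differ from a member of $\sigma(\ell_\infty,y_\infty)$ by a negligible event form a sigma field, which contains $\J$. Approximating $Z'$ by simple functions, we see that it equals some $\psi(\ell_\infty,y_\infty)$ outside a negligible event.
\end{proof}

\begin{remark}
When $E$ is connected, triviality may be checked separately under each $\Prob_z$. Indeed, for $A\in\Inv((x_t)_{t\geq0})$, the function $z\mapsto\Prob_z(A)$ is continuous by {\rm(R)}, so it is constant if its values lie in $\{0,1\}$.
\end{remark}

\section{An example of application}\label{sec.appli}

Hypothesis 1 played no role in Theorem \ref{theo.main}, and the lift of Hypothesis 5 served only to check (C), (E) and (R). In practice these can be checked directly on $X\times Y$, as we now do for warped products.

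Let $X$ be a connected Riemannian manifold, $f$ a smooth positive function on $X$, and $Y$ a connected homogeneous Riemannian manifold of dimension $d$, with isometry group $G$. Brownian motion for the metric $ds_X^2+f(x)^2ds_Y^2$ has generator
\[
\Op=\frac12\Big(\Delta_X+d\,\langle\nabla\log f,\nabla_X\rangle+\frac1{f(x)^2}\Delta_Y\Big).
\]
It can be written $(x_t,\beta_{\tau_t})$, where $\tau_t:=\int_0^tf(x_s)^{-2}ds$ and $\beta$ is a Brownian motion on $Y$ independent of $(x_t)_{t\geq0}$. By homogeneity, $\beta$ does not explode.

Suppose that, from every starting point, almost surely $x_t$ does not explode and $\tau_\infty<\infty$. Then (C) holds with $y_\infty=\beta_{\tau_\infty}$. Property (E) holds because isometries preserve Brownian motion, and (R) follows from ellipticity. By Theorem \ref{theo.main}, the Poisson boundary is generated by $y_\infty$ and the boundary of $(x_t)_{t\geq0}$.

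Suppose moreover that $X=(0,\infty)$ and that $x_t\to\infty$ almost surely from every starting point. If $u$ is a bounded harmonic function of $(x_t)_{t\geq0}$ and $r<r'$, starting at $r$ and stopping on hitting $r'$ gives $u(r)=u(r')$. So $y_\infty$ alone generates the boundary. For $Y=\mathbb S^{d}$, this is the classical description by the escape angle, which is obtained in \cite[Sect.~4.1]{AT16} by way of a lift to $SO(d+1)$.

\begin{thebibliography}{ABT15}

\bibitem[ABT15]{ABT15}
J.~Angst, I.~Bailleul and C.~Tardif.
Kinetic Brownian motion on Riemannian manifolds.
\emph{Electron. J. Probab.}, 20, 2015. arXiv:1501.03679.

\bibitem[Ang14]{Ang14}
J.~Angst.
Poisson boundary of a relativistic diffusion in curved space-times: an example.
arXiv:1405.0148, 2014.

\bibitem[AT16]{AT16}
J.~Angst and C.~Tardif.
D\'evissage of a Poisson boundary under equivariance and regularity conditions.
In \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.
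We follow the numbering of the preprint arXiv:1311.4428 (November 2013).

\bibitem[AT20]{AT20}
J.~Angst and C.~Tardif.
On the Poisson boundary of the relativistic Brownian motion.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2792--2821, 2020.

\bibitem[Aze70]{Aze70}
R.~Azencott.
\emph{Espaces de Poisson des groupes localement compacts}.
Lecture Notes in Math. 148, Springer, 1970.

\bibitem[Bab06]{Bab06}
M.~Babillot.
An introduction to Poisson boundaries of Lie groups.
In \emph{Probability measures on groups: recent directions and trends}, Tata Inst. Fund. Res., 2006.

\bibitem[Bai08]{Bai08}
I.~Bailleul.
Poisson boundary of a relativistic diffusion.
\emph{Probab. Theory Related Fields}, 141:283--329, 2008.

\bibitem[BR10]{BR10}
I.~Bailleul and A.~Raugi.
Where does randomness lead in spacetime?
\emph{ESAIM Probab. Stat.}, 14:16--52, 2010.

\bibitem[Bro15]{Bro15}
S.~Brofferio.
A construction of the measurable Poisson boundary: from discrete to continuous groups.
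arXiv:1503.03333, 2015.

\bibitem[Fur63]{Fur63}
H.~Furstenberg.
A Poisson formula for semi-simple Lie groups.
\emph{Ann. of Math.}, 77:335--386, 1963.

\bibitem[Rau77]{Rau77}
A.~Raugi.
Fonctions harmoniques sur les groupes localement compacts \`a base d\'enombrable.
\emph{Bull. Soc. Math. France, M\'emoire} 54, 1977.

\end{thebibliography}

\end{document}
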